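\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{openproblem}{Open Problem}
\newcommand{\unc}{\operatorname{unc}}
\newcommand{\ot}{\theta_o}

\title{Tight Bounds for the Gap between the Uncrossed Number\\ and the Outerthickness of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We answer the following question: \emph{If a graph $G$ has $k$ drawings such that every edge is crossing-free in at least one of them, how many outerplanar graphs are needed to cover the edges of $G$?} The worst-case answer is $k+\Theta(\sqrt{k})$. The lower bound proves the conjecture of Balko, Hlin\v{e}n\'y, Masa\v{r}\'ik, Orthaber, Vogtenhuber, and Wagner that the outerthickness can exceed the uncrossed number by an arbitrarily large amount. The upper bound improves on the previous bound $2k$. It also gives an asymptotically optimal lower bound on the uncrossed number in terms of the average degree.
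\end{abstract}

\section{Introduction}\label{se:introduction}

No drawing of a non-planar graph is free of crossings, but one can decide where the crossings go. Angelini \emph{et al.}~\cite{abd+} studied when a prescribed subgraph $S$ of a graph $G$ can be kept free of all crossings. One of their central observations is that, once the other edges may bend, this is a property of the faces of $S$: there must be a planar embedding of $S$ in which the end-vertices of every other edge share a face. Schaefer~\cite{schaefer} showed that the existence of a drawing with $S$ uncrossed can be tested in polynomial time for every $S$.

Hlin\v{e}n\'y and Masa\v{r}\'ik~\cite{hm} proposed to display a graph by several drawings, so that each edge is crossing-free in at least one of them. The least number of drawings is the \emph{uncrossed number} $\unc(G)$. It lies between two classical parameters, the \emph{thickness} $\theta(G)$ and the \emph{outerthickness} $\ot(G)$, which are the least numbers of planar and of outerplanar graphs covering the edges of $G$. Since every planar graph is the union of two outerplanar graphs~\cite{goncalves},
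\[
\theta(G)\le\unc(G)\le\ot(G)\le 2\,\theta(G)\le 2\unc(G).
\]
Balko \emph{et al.}~\cite{bhm+} determined the uncrossed number of complete and of complete bipartite graphs, and found it to be within one of the outerthickness. They conjectured that, nevertheless, $\ot(G)-\unc(G)$ is unbounded over all graphs. To our knowledge, no graph with a difference larger than one was known.

\smallskip
The problem addressed here is the quantitative form of this conjecture: \emph{How large can the outerthickness of a graph with uncrossed number at most $k$ be?} We determine its excess over $k$ up to a constant factor.

\smallskip\noindent{\bf {\em (i)}} For every $k\ge 6400$ there is a graph $G$ with $\unc(G)\le k$ and $\ot(G)>k+\sqrt{k}/80$ (Section~\ref{se:lower}). This proves the conjecture.

\smallskip\noindent{\bf {\em (ii)}} Every graph $G$ with $\unc(G)\le k$ satisfies $\ot(G)\le k+140\sqrt{k}+22$ (Section~\ref{se:upper}). In particular, the ratio of the two parameters tends to one as they grow.

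\smallskip
Both results rest on the face condition of~\cite{abd+}. For~(i) we use its sufficiency: a dense graph can be hidden in an inner face of an outerplanar graph at no cost in the number of drawings. For~(ii) we use its necessity: a crossing-free cycle separates the vertices inside it from those outside it in the whole graph~$G$.

Result~(ii) also settles the asymptotic dependence of the uncrossed number on the edge density. For a graph with $n$ vertices and $m$ edges, Charvy and Masa\v{r}\'ik~\cite{cm}, improving on~\cite{bhm+}, proved that $\unc(G)\ge m/\bigl(3n-6-\sqrt{2m}+\sqrt{6(n-2)}\bigr)$. The denominator is close to $2n$ only for almost complete graphs. We obtain $\unc(G)\ge(1-o(1))\,m/(2n)$ whenever $m/n\to\infty$, and the constant $2$ is best possible at every density (Corollary~\ref{co:density}).

Section~\ref{se:preliminaries} collects the notation and the known results that we use. Section~\ref{se:conclusions} lists some open problems.

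\section{Preliminaries and Definitions}\label{se:preliminaries}

Graphs are finite and simple unless they are called multigraphs. In a \emph{drawing}, vertices are distinct points and edges are arcs that pass through no vertex and meet in finitely many points. An edge is \emph{crossing-free} if its interior meets no other edge. A \emph{plane graph} is a graph with a drawing in which all edges are crossing-free. It is \emph{outerplane} if all vertices lie on the outer face. A plane graph with all vertices on a common face is outerplanar, and an outerplanar graph contains no subdivision of $K_{2,3}$.

A plane graph $H$ on the vertex set of $G$ is \emph{compatible} with $G$ if the end-vertices of every edge of $G$ lie on a common face of $H$. In that case $H[U]$ is compatible with $G[U]$ for every vertex set $U$, and no edge of $G$ joins two vertices that lie strictly on opposite sides of a cycle of $H$. The next lemma is the face condition of~\cite{abd+}, in the topological form also used in~\cite{bhm+}.

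\begin{lemma}\label{le:faces}
We have $\unc(G)\le k$ if and only if the edges of $G$ can be covered by $k$ plane spanning subgraphs that are compatible with $G$.
\end{lemma}

\begin{proof}
In a drawing of $G$, the vertices and the crossing-free edges form a plane graph, and every other edge runs inside one of its faces. Conversely, given a compatible plane subgraph, draw every missing edge, in general position, inside a face that contains both its end-vertices. \qed
\end{proof}

An \emph{outerplanar coloring} is a coloring of the edges in which every color class is outerplanar. For a graph $F$ with $\kappa$ components, let $\beta(F)=|E(F)|-|V(F)|+\kappa$ be the dimension of its cycle space. This number is additive over the blocks of $F$. If $F$ is outerplane, its inner faces are bounded by cycles that form a basis of the cycle space. If $F$ is moreover biconnected, its inner faces form a tree under the relation of sharing an edge, and hence
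\begin{equation}\label{eq:outer}
|E(F)|=1+\sum_{f}\bigl(|f|-1\bigr),
\end{equation}
where $f$ ranges over the inner faces and $|f|$ is the length of $f$. Thus a bipartite outerplanar graph $F$ has at least $3\beta(F)$ edges. If it is connected and has $r$ vertices, it therefore has at most $\frac32(r-1)$ edges.

We use the following known facts.
\begin{enumerate}[(F1)]
\item A planar graph has an orientation with out-degrees at most $3$, and a bipartite planar graph has one with out-degrees at most $2$. This follows from Euler's formula and~\cite{hakimi}.
\item A graph having an orientation with out-degrees at most $d$ is the union of at most $d$ outerplanar graphs. Indeed, in a graph with out-degrees at most one, every component has at most one cycle.
\item Let $v$ be a vertex of an Eulerian multigraph. The non-loop edges at $v$ can be paired so that replacing each pair $uv,vw$ by an edge $uw$, and then deleting $v$, preserves the maximum number of edge-disjoint paths between any two other vertices~\cite{lovasz,mader}.
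\item A multigraph in which every cut has at least $2t$ edges contains $t$ edge-disjoint spanning trees~\cite{nashwilliams,tutte}.
\item Every edge of the convex hull of the incidence vectors of the bases of a matroid is parallel to a difference of two standard unit vectors~\cite{ggms}.
\item For all $r$ and $\ell$ there is a finite group with elements $g_1,\dots,g_r$ such that no non-empty reduced word of length at most $\ell$ in these elements and their inverses equals the identity. This is the residual finiteness of free groups; see~\cite{ls}.
\end{enumerate}

\section{Graphs with a Large Gap}\label{se:lower}

Throughout this section we fix $k\ge 6400$ and set
\[
c=\lfloor\sqrt{k}/80\rfloor\ge 1,\qquad s=72c\le\sqrt{k}.
\]
We construct a graph with uncrossed number at most $k$ that has no outerplanar coloring with $k+c$ colors.

The construction plays two gadgets against each other. Both are attached to the same $s$ \emph{terminals}. A \emph{lock} forces many colors to contain a path between two terminals. A \emph{ring} can be colored economically only if almost all colors contain a cycle through all terminals. No outerplanar color class can do both, whereas in a drawing the lock can be placed inside the cycle. Section~\ref{sse:gadgets} describes the gadgets. Section~\ref{sse:assembly} glues many rings into a graph so dense that an economical coloring is unavoidable. Each gadget comes with a partition of its edges into $k$ \emph{layers}, numbered $1,\dots,k$.

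\subsection{Locks and Rings}\label{sse:gadgets}

\noindent{\bf Construction}~\textsc{Lock}.
Let $q=3k$. The lock $L$ has vertices $u_1,\dots,u_q$ and $w_1,\dots,w_q$. Its terminals are $u_1,\dots,u_s$. Start from the ladder with edges $u_jw_h$, for $1\le j,h\le q$ and $|j-h|\le 1$, and delete the edges $u_jw_{j-1}$ with $2\le j\le s$. The resulting graph $L_0$ consists of the path $w_1u_1w_2u_2\cdots w_su_s$ and of a ladder whose first rung is $w_su_s$. It has $3q-s-1$ edges. Layer $i$ is obtained from $L_0$ by replacing every $w_h$ with $w_{h+3i}$, indices being taken modulo $q$. The lock is the union of its $k$ layers.

\medskip
An edge $u_jw_h$ of layer $i$ has $h-j\in\{3i-1,3i,3i+1\}$ modulo $3k$. Hence the layers are edge-disjoint.

\begin{lemma}\label{le:lock}
The lock has the following properties.
\begin{enumerate}[(a)]
\item Let the terminals be placed, in their order, on the boundary of a disk. Each layer can be drawn in the disk without crossings, touching the boundary only at the terminals, so that all vertices of $L$ lie on a common region of the disk.
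\item In every outerplanar coloring of $L$ with $k+c$ colors, at least $k/5$ colors contain a path between two distinct terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a) it suffices to consider $L_0$. Draw the path $w_1u_1\cdots w_su_s$ close to the boundary, and let the ladder extend from the edge $w_su_s$ toward the center. All vertices lie on the central region.

For~(b), let $N=2q-s<6k$ be the number of non-terminal vertices. Each layer has $\frac32N+\frac s2-1$ edges. Since $L$ is bipartite, each color has at most $\frac32(N+s)$ edges. If a color contains no path between two terminals, then each of its components has at most one terminal, and so the color has at most $\frac32N$ edges. Thus the number $p$ of colors that do contain such a path satisfies
\[
k\Bigl(\frac32N+\frac s2-1\Bigr)\le\frac32N(k+c)+\frac32sp.
\]
Therefore $p\ge\frac k3-\frac{2k}{3s}-\frac{cN}{s}\ge\frac k3-\frac k{108}-\frac k{12}\ge\frac k5$. \qed
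\end{proof}

A ring will contain $k$ edge-disjoint cycles through the same terminals. These cycles create many short cycles, and we must ensure that a coloring cannot profit from them. For this purpose we attach a triangulated pentagon to every edge of the $k$ cycles, and we let pentagons of different layers share a vertex.

\medskip\noindent{\bf Construction}~\textsc{Ring}.
The \emph{square} of a path is obtained by joining the vertices at distance two. A \emph{segment} has four \emph{base} vertices $a,a',z,z'$ and, for each $i\in\{1,\dots,k\}$, five \emph{private} vertices $x_i,y_i,v_i,y'_i,v'_i$. Its layer $i$ is the union of the squares of the two paths
\[
(a,x_i,y_i,v_i,z)\qquad\text{and}\qquad(a',x_i,y'_i,v'_i,z').
\]
The seven edges of the first square are \emph{left} edges, and the seven edges of the second are \emph{right} edges.

A \emph{ring} consists of $s$ segments in cyclic order, where vertex $a'$ of each segment is identified with vertex $a$ of the next one. These $s$ identified vertices are the terminals of the ring. They are pairwise non-adjacent. Layer $i$ of the ring is the union of the layers $i$ of its segments.

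\medskip
Layer $i$ of a ring consists of a cycle of length $2s$, formed by the paths $ax_ia'$, with a triangulated pentagon glued along each of its edges. We call this cycle the \emph{main cycle} of the layer. The layer has $8s$ vertices and $14s$ edges, and it has an outerplane drawing in which the main cycle bounds an inner face.

Each layer of a segment has $\beta=6$. The next lemma shows that no outerplanar coloring achieves a larger total than the coloring by layers.

\begin{lemma}\label{le:segment}
In every outerplanar coloring of a segment, with any number of colors, the color classes $F$ satisfy $\sum_F\beta(F)\le 6k$.
\end{lemma}

\begin{proof}
We show that every outerplanar subgraph $F$ of the segment satisfies
\begin{equation}\label{eq:segment}
|E(F)|-2\beta(F)\ \ge\ \tfrac12\bigl(\deg_F(z)+\deg_F(z')\bigr).
\end{equation}
The segment has $14k$ edges, and $z$ and $z'$ have degree $2k$. Hence summing~\eqref{eq:segment} over all colors gives the statement.

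Both sides of~\eqref{eq:segment} are additive over blocks, and the inequality holds for a single edge. So let $F$ be biconnected and outerplane. Let $r$ be the number of layers to which the edges of $F$ at $z$ belong, and define $r'$ in the same way for $z'$. A layer has two edges at $z$ and two at $z'$, so the right-hand side of~\eqref{eq:segment} is at most $r+r'$. By~\eqref{eq:outer}, it suffices to prove
\begin{equation}\label{eq:switch}
1+\sum_f\bigl(|f|-3\bigr)\ \ge\ r+r'.
\end{equation}

An inner face \emph{switches} at $z$ if it contains $z$ and its two edges at $z$ belong to different layers. Switching at $z'$ is defined likewise. Let $\sigma(f)\in\{0,1,2\}$ be the number of vertices among $z,z'$ at which $f$ switches. The edges of $F$ at $z$ are linearly ordered, and consecutive pairs bound distinct inner faces. Thus at least $r-1$ faces switch at $z$, and similarly at least $r'-1$ faces switch at $z'$.

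Suppose that an inner face $f$ has only left edges or only right edges. Then $\sigma(f)\le1$. If $\sigma(f)=1$, then $f$ is not a triangle, since private vertices of different layers are non-adjacent. Hence $|f|-3\ge\sigma(f)$.

Suppose now that $f$ has both left and right edges. Such edges meet only at the vertices $x_i$, so $f$ contains at least two of these vertices. They cut $f$ into at least two paths, each consisting only of left edges or only of right edges. Every such path has length at least $2$. It has length at least $4$ if it contains $z$ or $z'$, because these two vertices are adjacent to no $x_i$. Hence $|f|\ge4+2\sigma(f)$, and in particular $|f|-3\ge\sigma(f)+1$.

If $r=0$ or $r'=0$, then~\eqref{eq:switch} follows from $|f|-3\ge\sigma(f)$. Otherwise $F$ has both left and right edges. As the inner faces are connected through shared edges, some inner face has edges of both kinds. The left-hand side of~\eqref{eq:switch} is then at least $1+(r-1)+(r'-1)+1$. \qed
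\end{proof}

To \emph{lock} a ring, take a new copy of $L$ and identify $u_1,\dots,u_s$ with the terminals of the ring, in their cyclic order. The layers of a ring have total $\beta$ equal to $6sk+k$. Locking prevents an outerplanar coloring from reaching this value.

\begin{lemma}\label{le:ring}
Consider an outerplanar coloring with $k+c$ colors of a ring $R$ together with its lock. The color classes $F$ satisfy $\sum_F\beta(F\cap R)\le 6sk+\frac45k+c$.
\end{lemma}

\begin{proof}
Call a color $F$ \emph{closed} if, in every segment $S$, the graph $F\cap S$ contains a path between the two terminals of $S$. Choose a maximal forest in each $F\cap S$. The union of these forests has exactly one cycle if $F$ is closed, and no cycle otherwise. Hence $\beta(F\cap R)-\sum_S\beta(F\cap S)$ is $1$ for a closed color and $0$ for every other color. By Lemma~\ref{le:segment}, the sum in the statement is at most $6sk$ plus the number of closed colors.

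A closed color contains a cycle in $R$ through all terminals, no two of which are consecutive on the cycle. Suppose that it also contains a path in the lock between two terminals. A shortest such path has at least one internal vertex, and its internal vertices are not in $R$. The path and the cycle then form a subdivision of $K_{2,3}$, a contradiction. By Lemma~\ref{le:lock}(b), at most $k+c-k/5$ colors are closed. \qed
\end{proof}

\subsection{Assembling the Rings}\label{sse:assembly}

A single ring is easy to color, because each private vertex occurs in only one layer. We now identify private vertices of many rings, so that every vertex occurs in all $k$ layers. Following a standard method for building graphs of large girth, we use a finite group to ensure that all new cycles are long.

\medskip\noindent{\bf Construction}~\textsc{Locked-Flowers}. There are three steps.

\smallskip\noindent\textsc{Step~1:} Take ten rings, choose the vertex $z$ of one segment in each, and identify these ten vertices. The result is the \emph{flower} $Q$. Its layers are copies of one connected outerplanar graph with $\mu=80s-9$ vertices and $140s$ edges. We write a private vertex of $Q$ as $p=(\tau,i)$, where $i$ is its layer and the \emph{type} $\tau$ is its position within the layer.

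\smallskip\noindent\textsc{Step~2:} Let $\ell=2|E(Q)|$. By~(F6), choose a finite group $A$ and an element $g_p\in A$ for each private vertex $p$ of $Q$, so that no non-empty reduced word of length at most $2\ell$ in these elements is trivial. Take a copy $Q_\alpha$ of $Q$ for each $\alpha\in A$. Give the private vertex $p=(\tau,i)$ of $Q_\alpha$ the label $(\tau,\alpha g_p)$, and identify all vertices that have the same label. Base vertices are not identified. Call the resulting graph $X$.

\smallskip\noindent\textsc{Step~3:} Lock each of the $10|A|$ rings of $X$. The resulting graph is $G_k$.

\medskip
The elements $g_p$ are distinct, so no two vertices of the same flower are identified. For fixed $p$, the map $\alpha\mapsto\alpha g_p$ is a bijection of $A$. Hence, for every $i$, the layers $i$ of the flowers are vertex-disjoint and cover $V(X)$. In particular, $|V(X)|=\mu|A|$.

\begin{lemma}\label{le:girth}
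The flowers $Q_\alpha$ are edge-disjoint in $X$. Every cycle of $X$ that is not contained in one flower has more than $\ell$ edges.
\end{lemma}

\begin{proof}
Let $r\ge2$, let $\alpha_1,\dots,\alpha_r,\alpha_{r+1}=\alpha_1$ be elements of $A$ with $\alpha_j\ne\alpha_{j+1}$, and suppose that there are distinct vertices $b_1,\dots,b_r$ such that $b_j$ lies in both $Q_{\alpha_j}$ and $Q_{\alpha_{j+1}}$. We claim that $r>\ell$.

Let $b_j$ be the private vertex $p_j$ of $Q_{\alpha_j}$ and the private vertex $p'_j$ of $Q_{\alpha_{j+1}}$. Then $\alpha_jg_{p_j}=\alpha_{j+1}g_{p'_j}$, and so
\[
g_{p_1}g_{p'_1}^{-1}\,g_{p_2}g_{p'_2}^{-1}\cdots g_{p_r}g_{p'_r}^{-1}=1.
\]
We have $p_j\ne p'_j$ because $\alpha_j\ne\alpha_{j+1}$, and $p'_j\ne p_{j+1}$ because $b_j\ne b_{j+1}$. The word is therefore reduced, which proves the claim.

The case $r=2$ shows that two flowers share at most one vertex, and hence no edge. For the second statement, cut the cycle into maximal paths contained in single flowers and apply the claim to their end-vertices. \qed
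\end{proof}

\begin{theorem}\label{th:lower}
For every $k\ge6400$, the graph $G_k$ satisfies $\unc(G_k)\le k$ and $\ot(G_k)>k+\sqrt{k}/80$.
\end{theorem}

\begin{proof}
We treat the two parameters separately.

\medskip\noindent\textsc{Uncrossed number.}
Fix $i$. Draw the layers $i$ of all flowers side by side as outerplane graphs, with every main cycle bounding an inner face. Inside each such face, draw layer $i$ of the corresponding lock as in Lemma~\ref{le:lock}(a). This gives a plane spanning subgraph $H_i$ of $G_k$. All vertices of $X$ lie on its outer face. All vertices of any one lock, including its terminals, lie on a common inner face. Thus $H_i$ is compatible with $G_k$. Since $H_1,\dots,H_k$ cover all edges, Lemma~\ref{le:faces} gives $\unc(G_k)\le k$.

\medskip\noindent\textsc{Outerthickness.}
Suppose that $G_k$ has an outerplanar coloring with $k+c$ colors. For every color $F$, fix an outerplane drawing of $F\cap X$. Its number of edges is at most $|V(X)|$ plus its number of inner faces. We bound the total number of these inner faces over all colors.

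The inner faces of $F\cap X$ whose boundaries are contained in $Q_\alpha$ are independent in the cycle space of $F\cap Q_\alpha$, so there are at most $\beta(F\cap Q_\alpha)$ of them. The ten rings of $Q_\alpha$ meet only in a cut-vertex. By Lemma~\ref{le:ring}, each flower therefore accounts for at most $60sk+8k+10c$ faces over all colors.

By Lemma~\ref{le:girth}, every other inner face has more than $\ell$ edges. Each edge lies on at most two inner faces of its color. Hence there are at most $2|E(X)|/\ell=|A|$ such faces.

Since $|E(X)|=140sk|A|$, summing over the colors and dividing by $|A|$ gives
\[
140sk\ \le\ (k+c)(80s-9)+(60sk+8k+10c)+1.
\]
This simplifies to $k\le80sc+c+1=5760c^2+c+1$, which contradicts $k\ge6400c^2$. Therefore $\ot(G_k)\ge k+c+1>k+\sqrt{k}/80$. \qed
\end{proof}

\section{From Uncrossed Drawings to Outerplanar Graphs}\label{se:upper}

We now show that the gap in Theorem~\ref{th:lower} has the largest possible order. We start from $k$ compatible plane graphs and delete edges until each of them has a face containing all vertices. The deleted edges will be covered by means of~(F2). The difficulty is therefore to spread them evenly over the vertices, for all $k$ graphs at once and with no dependence on the size of $G$.

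Section~\ref{sse:wide} shows that a plane graph without short separating cycles can be opened in many almost disjoint ways. Section~\ref{sse:open} makes a balanced choice among these ways. Section~\ref{sse:general} reduces the general case to this one.

\subsection{Wide Plane Graphs}\label{sse:wide}

Let $t\ge3$ be an integer. A connected plane graph $H$ is \emph{$t$-wide} if
\begin{enumerate}[(W1)]
\item every vertex shares a face with more than $12t$ other vertices, and
\item no cycle of length at most $t$ has vertices strictly on both of its sides.
\end{enumerate}
In this subsection $H$ is $t$-wide. A face is \emph{large} if it has more than $t$ vertices, and \emph{small} otherwise. A vertex is \emph{hidden} if it lies on no large face. By~(W1), a hidden vertex has degree at least $12$. Since $H$ has a vertex of degree at most $5$, it has a large face.

A \emph{chain} is a sequence of distinct edges in which any two consecutive edges are incident to a common face. Deleting the edges of a chain merges all faces incident to them into one face.

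\begin{lemma}\label{le:escape}
There are a linear order on $E(H)$ and, for each edge $e$, a chain $P_e$ with the following properties. The chain $P_e$ starts with $e$, is increasing in the order, and ends with an edge incident to a large face. Every edge belongs to at most six of these chains.
\end{lemma}

\begin{proof}
For a set $\mathcal F$ of small faces, let $E_{\mathcal F}$ be the set of edges with at least one side in $\mathcal F$, and let $\partial\mathcal F$ be the set of edges with exactly one side in $\mathcal F$. We first show that
\begin{equation}\label{eq:iso}
|E_{\mathcal F}|\le6\,|\partial\mathcal F|.
\end{equation}
Consider the end-vertices of the edges of $E_{\mathcal F}$. Those lying on a face outside $\mathcal F$ are incident to at least two edges of $\partial\mathcal F$, so there are at most $|\partial\mathcal F|$ of them. The others are hidden and have all their edges in $E_{\mathcal F}$, so there are at most $|E_{\mathcal F}|/6$ of them. By planarity, $|E_{\mathcal F}|\le3\bigl(|\partial\mathcal F|+|E_{\mathcal F}|/6\bigr)$, which is~\eqref{eq:iso}.

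Build an undirected network whose nodes are the faces and the edges of $H$. Join each edge to the face on each of its two sides by a connection of capacity $6$. Every edge of $H$ supplies one unit of flow, and the large faces are sinks of unlimited capacity. A set of nodes without sinks has the form $\mathcal F\cup E'$, where $\mathcal F$ consists of small faces and $E'\subseteq E(H)$. At least $|\partial\mathcal F|+|E'\setminus E_{\mathcal F}|$ connections leave this set. By~\eqref{eq:iso}, their total capacity is at least $|E'|$. The max-flow min-cut theorem thus gives an integral flow that routes all the supply.

Cancel directed cycles in this flow, and decompose it into one directed path for each edge $e$ of $H$. Let $P_e$ be the sequence of edges of $H$ on this path. A topological order of the flow gives the required linear order. Finally, each edge of $H$ has only two connections. If neither carries flow into it, the edge lies only on its own chain. Otherwise, all chains containing it leave through one connection, so there are at most six. \qed
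\end{proof}

\begin{lemma}\label{le:hidden}
To each hidden vertex $v$ one can assign a set $E_v$ of $t$ edges, each incident to a face containing $v$, so that every edge belongs to at most four of these sets.
\end{lemma}

\begin{proof}
The incidence graph of the vertices and faces of $H$ is bipartite and planar. Orient it with out-degrees at most $2$, by~(F1). Say that $v$ \emph{keeps} a face $f$ if their edge is directed from $f$ to $v$. A hidden vertex keeps all but at most two of its faces, and all its faces are small. By~(W1), the faces that it keeps contain more than $10t$ vertices, and hence at least $t$ edges. Let $E_v$ consist of any $t$ of these edges. Each face is kept by at most two vertices, and each edge is incident to at most two faces. \qed
\end{proof}

The last ingredient connects the large faces to one another. Its proof is the usual splitting-off argument for packing Steiner trees (see~\cite{kriesell}), applied in the dual graph.

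\begin{lemma}\label{le:links}
There is a multigraph $K$ on the large faces of $H$ in which every cut has at least $2t$ edges, with the following property. Each edge $fg$ of $K$ has an associated chain, called a \emph{link}, whose first edge is incident to $f$ and whose last edge is incident to $g$. Every edge of $H$ belongs to at most two links.
\end{lemma}

\begin{proof}
A set of edges that separates two large faces $f$ and $g$ in the dual graph contains a cycle of $H$ with $f$ and $g$ on opposite sides. If this cycle had length at most $t$, both $f$ and $g$ would have a vertex not on the cycle, contrary to~(W2). By Menger's theorem, the dual graph has $t$ edge-disjoint paths between any two large faces.

Double every edge of the dual graph, which makes it Eulerian. Remove the small faces one at a time by~(F3), discarding loops, and let $K$ be the result. Every cut of $K$ has at least $2t$ edges. The edges of $K$ correspond to edge-disjoint trails of the doubled dual graph. Shorten each trail to a path with the same ends, and take the corresponding edges of $H$ as the link. \qed
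\end{proof}

\subsection{Opening Many Plane Graphs at Once}\label{sse:open}

We need a rounding lemma. It follows the method of Beck and Fiala~\cite{bf} and is a variant of a theorem of Kir\'aly, Lau, and Singh on degree-bounded matroid bases~\cite{kls}. We include a proof of the form that we use.

\begin{lemma}\label{le:round}
Let $J$ be a multigraph in which every component has $t$ edge-disjoint spanning trees. Let $V$ be a finite set and let $\Lambda>0$. Suppose that each edge $o$ of $J$ has weights $\omega_v(o)\ge0$, for $v\in V$, with $\sum_v\omega_v(o)\le\Lambda$. Then there is a set $T$ consisting of one spanning tree from each component such that
\[
\sum_{o\in T}\omega_v(o)\ \le\ \frac1t\sum_{o\in E(J)}\omega_v(o)+2\Lambda\qquad\text{for every }v\in V.
\]
\end{lemma}

\begin{proof}
The possible sets $T$ are the bases of the cycle matroid of $J$. Let $\Pi$ be the convex hull of their incidence vectors. For $\xi\in\Pi$, call $\sum_o\omega_v(o)\xi_o$ the \emph{load} of $v$. We start with the average $\xi$ of $t$ disjoint bases, for which the load of $v$ is at most $\frac1t\sum_o\omega_v(o)$. We move $\xi$ to a vertex of $\Pi$.

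Call $o$ \emph{floating} if $0<\xi_o<1$. Call $v$ \emph{active} if the sum of $\omega_v(o)$ over the floating edges exceeds $2\Lambda$. Suppose that there are $r>0$ floating edges. Then fewer than $r/2$ elements of $V$ are active.

Let $\Phi$ be the smallest face of $\Pi$ containing $\xi$. The coordinates that are not constant on $\Phi$ are exactly the floating ones. By~(F5), the space of directions of $\Phi$ has a basis of vectors with two non-zero coordinates each. Hence $\dim\Phi\ge r/2$, and some non-zero direction of $\Phi$ preserves all active loads. Move $\xi$ in this direction until it reaches a proper face of $\Phi$, and repeat.

The process ends at a vertex of $\Pi$. An edge that is not floating never changes its value again. Thus the load of $v$ is constant while $v$ is active, and afterwards it grows by at most $2\Lambda$ in total. \qed
\end{proof}

The error in Lemma~\ref{le:round} grows with the size of the objects being chosen, and our chains can be arbitrarily long. We therefore proceed in two rounds. The first round selects edges, called \emph{stations}, and deletes only a short initial part of the chain of each station. This part reaches either a large face or a later station. The stations also cut the links into short pieces, among which the second round chooses.

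\medskip\noindent{\bf Algorithm}~\textsc{Open-Faces}.
The input consists of $t$-wide plane graphs $H_1,\dots,H_k$ on a common vertex set $V$. Edges of different graphs are treated as distinct. Orient each $H_i$ with out-degrees at most $3$, and say that an edge is \emph{owned} by its tail. Apply Lemmas~\ref{le:escape}, \ref{le:hidden}, and~\ref{le:links} to each $H_i$. The \emph{prefix} of an edge $e$ consists of the first $t+1$ edges of $P_e$, or of all of $P_e$ if it has fewer edges.

\smallskip\noindent\textsc{Step~1:} In each $H_i$, form the following \emph{bundles} of $t$ edges each:
\begin{enumerate}[(a)]
\item for each chain $P_e$ with more than $t+1$ edges, the prefix of $e$ without $e$ itself;
\item for each hidden vertex $v$, the set $E_v$;
\item for each link, its first $t$ edges, its next $t$ edges, and so on, as long as at least $t$ edges remain.
\end{enumerate}

\noindent\textsc{Step~2:} Represent each bundle of each $H_i$ by two new nodes joined by $t$ parallel edges, one for each member $e$ of the bundle. Let the weight $\omega_v$ of this edge be the number of edges in the prefix of $e$ that are owned by $v$. Apply Lemma~\ref{le:round} to the union of these multigraphs, with $\Lambda=2t$. This selects one member of each bundle, its \emph{station}. Delete the prefixes of all stations.

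\smallskip\noindent\textsc{Step~3:} For each station $e$ of $H_i$, choose a large face $\varphi(e)$ of $H_i$ with which the faces at $e$ have been merged. Consider a link from $f$ to $g$, and let $e_1,\dots,e_r$ be the stations of its own bundles of type~(c), in order. Removing them splits the link into $r+1$ possibly empty \emph{pieces}, each with fewer than $2t$ edges. Regard these pieces as the consecutive edges of the walk $f,\varphi(e_1),\dots,\varphi(e_r),g$. The pieces of all links of $H_i$, with loops discarded, form a multigraph $K'_i$ on the large faces of $H_i$.

\smallskip\noindent\textsc{Step~4:} Let the weight $\omega_v$ of a piece be the number of its edges that are owned by $v$. Apply Lemma~\ref{le:round} to the disjoint union of $K'_1,\dots,K'_k$, with $\Lambda=2t$. Delete all edges of the selected pieces.

\begin{lemma}\label{le:open}
Algorithm~\textsc{Open-Faces} makes each of $H_1,\dots,H_k$ outerplanar. Every vertex owns at most $222k/t+8t$ deleted edges in total.
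\end{lemma}

\begin{proof}
We first check that the steps can be carried out and produce outerplanar graphs. The words \emph{large} and \emph{hidden} always refer to the input graphs.

\medskip\noindent\textsc{Correctness.}
We claim that, after \textsc{Step~2}, the faces at every station $e$ are merged with a large face. We use downward induction on the order of Lemma~\ref{le:escape}. The claim is clear if the prefix of $e$ is all of $P_e$. Otherwise the prefix contains a bundle of type~(a), and hence a station $e'$ that comes later than $e$. Deleting the prefix merges the faces at $e$ with those at $e'$, and induction applies. Thus $\varphi(e)$ exists. The bundles of type~(b) now ensure that every vertex, hidden or not, lies on a face that contains a large face of the input.

Consider a partition of the large faces of $H_i$ into two non-empty sets. By Lemma~\ref{le:links}, at least $2t$ links join the two sets. The walk associated with each of them contains a piece that joins the two sets. So every cut of $K'_i$ has at least $2t$ edges, and by~(F4) Lemma~\ref{le:round} applies in \textsc{Step~4}.

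The stations are deleted in \textsc{Step~2}. Hence deleting a piece merges the two large faces that it joins in $K'_i$. The selected pieces form a spanning tree of $K'_i$, so in the end all large faces of $H_i$ belong to one face. Every vertex lies on this face, and the remaining graph is outerplanar.

\medskip\noindent\textsc{Number of deleted edges.}
A vertex $v$ owns at most $3k$ edges. Each edge belongs to at most six prefixes, and each edge is a member of at most $6+4+2=12$ bundles. Hence the weights $\omega_v$ in \textsc{Step~2} sum to at most $3k\cdot6\cdot12=216k$, and $v$ owns at most $216k/t+4t$ of the edges deleted in this step. Each edge belongs to at most two pieces. Hence the weights $\omega_v$ in \textsc{Step~4} sum to at most $6k$, and $v$ owns at most $6k/t+4t$ of the edges deleted there. \qed
\end{proof}

\subsection{Arbitrary Graphs}\label{sse:general}

It remains to split an arbitrary graph into parts on which all compatible plane graphs are wide. As is common in the study of highly connected subgraphs, we use minimal vertex sets with few neighbors.

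\medskip\noindent{\bf Algorithm}~\textsc{Peel}.
Start with $G'=G$ and repeat the following until no vertex is left. If $G'$ has a vertex of degree at most $14t$, remove it as a \emph{trivial part}. Otherwise, choose an inclusion-minimal non-empty set $B\subseteq V(G')$ that has at most $2t$ neighbors in $V(G')\setminus B$, and remove it as a \emph{proper part}. Such a set exists, since $V(G')$ itself has no such neighbors.

\begin{lemma}\label{le:peel}
Let $H$ be a plane graph compatible with $G$, and let $B$ be a proper part. Then $H[B]$ is a spanning subgraph of a $t$-wide plane graph.
\end{lemma}

\begin{proof}
Let $G'$ be the graph from which $B$ is removed, and let $N$ be the set of neighbors of $B$ in $V(G')\setminus B$. All degrees in $G'$ exceed $14t$, and $|N|\le2t$. So all degrees in $G[B]$ exceed $12t$. Since $H[B]$ is compatible with $G[B]$, it satisfies~(W1).

Suppose that a cycle $C$ of $H[B]$ of length at most $t$ has vertices of $B$ strictly on both sides. In the drawing of $H$, one of the two sides contains at most $t$ vertices of $N$. Let $U$ be the set of vertices of $B$ strictly on this side. By compatibility, every neighbor of $U$ in $V(G')\setminus U$ lies on $C$ or is one of these at most $t$ vertices. Thus $U$ is a non-empty proper subset of $B$ with at most $2t$ neighbors, contradicting the choice of $B$. Hence~(W2) holds.

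Finally, as long as the graph is disconnected, join two of its components by an edge drawn inside a face. This splits no face and creates no cycle, so~(W1) and~(W2) are preserved. \qed
\end{proof}

\begin{theorem}\label{th:upper}
Let $k\ge1$. Every graph $G$ with $\unc(G)\le k$ satisfies $\ot(G)\le k+140\sqrt{k}+22$.
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_k$ be the plane subgraphs given by Lemma~\ref{le:faces}. Set $t=\lceil3\sqrt{k}\rceil$ and run Algorithm~\textsc{Peel}. For each proper part $B$, extend $H_1[B],\dots,H_k[B]$ to $t$-wide plane graphs by Lemma~\ref{le:peel}, and apply Algorithm~\textsc{Open-Faces} to them. Let $O_i$ consist of the edges of $H_i$ that lie within a proper part and are not deleted. The parts are vertex-disjoint, so $O_i$ is outerplanar by Lemma~\ref{le:open}.

Consider an edge of $G$ that is in none of $O_1,\dots,O_k$. If it joins two different parts, direct it away from the part that was removed first. This gives each vertex at most $14t$ outgoing edges. Otherwise the edge has been deleted from some $H_i[B]$, and we direct it away from its owner in that graph. By Lemma~\ref{le:open}, all out-degrees are at most
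\[
14t+\frac{222k}{t}+8t\ \le\ 74\sqrt{k}+22\bigl(3\sqrt{k}+1\bigr)\ =\ 140\sqrt{k}+22.
\]
By~(F2), at most this many further outerplanar graphs cover the remaining edges. \qed
\end{proof}

\begin{corollary}\label{co:density}
Let $1\le m\le\binom n2$ and $d=m/(2n)$. The minimum uncrossed number of a graph with $n$ vertices and $m$ edges is at least $d-140\sqrt d-22$ and at most $d+4$.
\end{corollary}

\begin{proof}
Let $G$ be such a graph and let $k=\unc(G)$. An outerplanar graph on $n$ vertices has fewer than $2n$ edges, so $\ot(G)\ge d$. Either $k\ge d$, or Theorem~\ref{th:upper} gives $d\le k+140\sqrt d+22$.

For the upper bound, the edges of $K_n$ can be partitioned into $r\le n/4+2$ outerplanar graphs~\cite{gn}. The largest $\lceil rm/\binom n2\rceil$ of them contain at least $m$ edges. Any $m$ of these edges form a graph whose outerthickness, and hence whose uncrossed number, is at most $\lceil d(n+8)/(n-1)\rceil$. This is at most $d+4$, because $d\le(n-1)/4$. \qed
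\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

By Theorems~\ref{th:lower} and~\ref{th:upper}, the largest outerthickness $f(k)$ of a graph with uncrossed number at most $k$ is $k+\Theta(\sqrt k)$. The square root has the same origin in both proofs: the edges leading to a separator with $t$ vertices can be covered by $O(t)$ additional colors, while opening cycles of length $t$ in all $k$ drawings costs about $k/t$ additional colors. We have not optimized the constants.

\begin{openproblem}
Does $(f(k)-k)/\sqrt k$ converge and, if so, to what limit? What is the smallest $k$ with $f(k)\ge k+2$?
\end{openproblem}

The graphs $G_k$ are very large compared with $k$, because of the girth condition in Section~\ref{sse:assembly}.

\begin{openproblem}
How large can $\ot(G)-\unc(G)$ be for a graph with $n$ vertices? In particular, can it be $n^{\Omega(1)}$?
\end{openproblem}

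Finally, Theorem~\ref{th:lower} does not show that the error term in Corollary~\ref{co:density} is needed.

\begin{openproblem}
Is there a constant $C$ such that $\unc(G)\ge m/(2n)-C$ for every graph $G$ with $n$ vertices and $m$ edges?
\end{openproblem}

\end{document}
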